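\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Cvol}{C_{\mathrm{vol}}}
\newcommand{\Cint}{C^{\mathrm{int}}}
\newcommand{\Lpert}{\Lambda^{\mathrm{pert}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Gaussian filters and the almost spectral flow: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the flow generated by smearing the derivative of a gapped lattice
Hamiltonian with a Gaussian of width $1/\beta$ in time. Bachmann, Du, Fraas and
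Wessel proved that it transports the expectation of an observable $A$ supported
in $X$ up to an error $C|X|^2\|A\|e^{-c/\beta^2}$, uniformly in the volume. We
give a short, self-contained proof that uses no comparison flow and constructs
no interaction for the generator. It yields $|X|$ in place of $|X|^2$ and every
rate $c<\gamma^2/4$, where $\gamma$ is the gap. The exponential form of ``local
perturbations perturb locally'' follows in a few lines.
\end{abstract}

\section{Introduction}

The ground state of a lattice Hamiltonian $H(s)$ can be followed by a
quasi-local unitary flow for as long as the gap stays open. The generator is
obtained from $\dot H$ by a smearing
\[
  \tau_f(A)=\int_{-\infty}^{\infty}dt\,f(t)\,\tau_t(A),
  \qquad \tau_t(A)=e^{itH}Ae^{-itH},
\]
and it inherits its locality from the Lieb-Robinson bound~\cite{LR}. This is the
quasi-adiabatic continuation of Hastings~\cite{H04} and of Hastings and
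Wen~\cite{HW}, who used Gaussian filters and obtained approximate transport.
Filters built from a smooth cutoff in frequency make the transport
exact~\cite{Os,H10,BMNS}, but they do not decay exponentially.

For a Gaussian filter, a computation in an eigenbasis of $H$ bounds the error in
the state as a whole, with a prefactor that grows with the volume;
see~\cite{WK} and, for a recent use, \cite[Lemma~9.3]{Xu}. The difficulty is to
remove the volume when the observable is local. Hastings and Wen~\cite{HW}
treated the terms near the observable and those far from it separately. The
theorem that we reprove is due to Bachmann, Du, Fraas and
Wessel~\cite[Theorem~12]{BDFW}, and covers exponentially decaying interactions
and general gapped spectral patches. Their proof compares the Gaussian flow with
the exact flow of~\cite{BMNS} through a third flow, in which the width of the
filter depends on the distance to the observable beyond a cutoff length. One
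comparison rests on Schatten norm estimates. The other requires an interaction
for the Gaussian generator and a splitting into three commutator terms. The
cutoff length is then tuned to balance the two.

Here we work with the Gaussian flow alone. If $K$ is its generator and $P$ is
the gapped spectral projection, then
\[
  \dot P-i[K,P]=[P,\tau_h(\dot H)]
\]
for a filter $h$ whose moments are of size $e^{-c/\beta^2}$. The small factor
thus sits in a scalar function of time, and it survives any locality estimate
made under the integral. The remaining commutator with $\dot H$ costs only the
volume of a light cone, which is polynomial in $1/\beta$ and $|t|$. Near and far
terms need not be distinguished. We obtain the light cone from one Gr\"onwall
argument, which applies to $H$ and to $K$ alike. The proof uses no result
from~\cite{BDFW}, nor the existence of the exact flow, and it includes the
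Lieb-Robinson bound that it needs.

The ingredients have precedents. The filter $h$ is the exact filter
of~\cite{H10} multiplied by a Gaussian in frequency, and the matrix elements
behind the identity are those computed in~\cite[Lemma~10]{BDFW}. Multiplying a
small local error by the volume of a light cone is the last step of the
many-body adiabatic theorem~\cite{BDF}; see also~\cite{Li} for response bounds,
linear in $|X|$, obtained with the exact filter. We measure locality by
single-site oscillations, as is done for interacting particle
systems~\cite{Lig} and for quantum Lipschitz constants~\cite{DMTL,RF}. Double
commutators with single-site operators were used by Wilming and
Werner~\cite{WW} to characterize locality of $k$-body Hamiltonians.

Section~\ref{sec:setup} fixes the notation and proves the Lieb-Robinson bound.
Section~\ref{sec:liouvillian} establishes the locality of $K$ and the identity
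above. Section~\ref{sec:flow} deduces the theorem on the almost spectral flow
and the principle that local perturbations perturb locally (LPPL). The separate
results of~\cite{BDFW} on clustering and the Hall effect are not discussed.

\section{Mathematical setup}\label{sec:setup}

Let $\mathcal G(D,\Cvol)$ be the class of finite graphs $\Lambda$, with distance
$d$, whose balls satisfy $|B_x(r)|\le\Cvol(r+1)^D$.\footnote{We only use that
$d$ is an integer-valued metric. If $\Lambda$ is disconnected, replace $d$ by
$\min\{d,R\}$ for a large integer $R$.} Each site carries the space
$\mathbb C^q$, and $\alg_X$ is the algebra of operators supported in
$X\subset\Lambda$. Supports are taken to be non-empty. We consider
\[
  H(s)=\sum_{Z\subset\Lambda}\Phi(s,Z),\qquad s\in[0,1],
\]
where $\Phi(s,Z)\in\alg_Z$ is self-adjoint and $C^1$ in $s$. With
\[
  \|\Phi\|_b=\sup_s\max_{z\in\Lambda}\sum_{Z\ni z}\|\Phi(s,Z)\|\,e^{b\diam Z},
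\]
we assume throughout that
\begin{equation}\label{eq:interaction}
  \|\Phi\|_b\le\Cint\qquad\text{and}\qquad\|\dot\Phi\|_b\le\Cint
\end{equation}
for some $b>0$. The norms increase with $b$, so we may take $b\le1$. We often
suppress $s$.

The letter $C$ stands for positive constants, not always the same, which depend
only on $D$, $\Cvol$, $b$, $\Cint$ and, once these are introduced, on the gap
$\gamma$ and the rate $c$. For $0<a\le1$ we have the elementary bounds
\begin{equation}\label{eq:sums}
  \sum_{r\ge0}(r+1)^ke^{-ar}\le C_k\,a^{-k-1},
  \qquad
  \sum_{y\in\Lambda}e^{-a\,d(y,X)}\le C\,|X|\,a^{-D-1}.
\end{equation}

For a unitary $U$ let $\partial_UO=U^*OU-O$. The \emph{oscillation} of an
operator $O$ at the site $x$ is the seminorm
\[
  \delta_x(O)=\max\{\|\partial_UO\|:U\in\alg_x\text{ unitary}\}.
\]
It is at most $2\|O\|$, and it vanishes if $x$ is outside the support of $O$.
Let $\tr_S\colon\alg_\Lambda\to\alg_{\Lambda\setminus S}$ be the normalized
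partial trace over $S$. It is the product of the contractions $\tr_x$, $x\in S$,
and $\tr_xO$ is the Haar average of $U^*OU$ over the unitaries in $\alg_x$.
Telescoping gives the first of the following familiar bounds
(compare~\cite{BHV}):
\begin{equation}\label{eq:osc}
  \|O-\tr_SO\|\le\sum_{y\in S}\delta_y(O),
  \qquad
  \|[V,O]\|\le2\|V\|\sum_{y\in S}\delta_y(O)\quad\text{for }V\in\alg_S.
\end{equation}
The second follows because $V$ commutes with $\tr_SO$. Moreover, for a unitary
$U\in\alg_x$,
\begin{equation}\label{eq:second}
  \delta_y(\partial_UO)\le2\min\{\delta_x(O),\delta_y(O)\}.
\end{equation}
Indeed, the left side is at most $2\|\partial_UO\|$, and differences
$\partial_U,\partial_{U'}$ at distinct sites commute.

We measure the localization of an observable $O$ near $X$ by its first
differences, and the locality of an extensive generator $G$ by its second
differences:
\[
  N_{a,X}(O)=\max_y\,e^{a\,d(y,X)}\,\delta_y(O),
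  \qquad
  J_a(G)=\max_{x,y}\ \max_{U\in\alg_x\text{ unitary}}
  e^{2a\,d(x,y)}\,\delta_y(\partial_UG).
\]
Note that $N_{a,X}(A)\le2\|A\|$ for $A\in\alg_X$. The usual proof of the
Lieb-Robinson bound~\cite{HK,NS} takes the following form in these terms.

\begin{lemma}[Lieb-Robinson bound]\label{lem:LR}
Let $0<a\le1$, and let $G(u)$ be self-adjoint and continuous on an interval,
with $J_a(G(u))\le J$. If $\dot O=i[G,O]$, then for all $u$, $s$ in that
interval and all $X\subset\Lambda$,
\[
  N_{a,X}(O(u))\le\exp\bigl(CJa^{-2D-1}|u-s|\bigr)\,N_{a,X}(O(s)).
\]
\end{lemma}

\begin{proof}
For a unitary $U\in\alg_x$ we have
\[
  \frac{d}{du}\,\partial_UO=i[U^*GU,\partial_UO]+i[\partial_UG,O].
\]
The first term generates a unitary conjugation, which preserves norms. Hence
\begin{equation}\label{eq:duhamel}
  \|\partial_UO(u)\|\le\|\partial_UO(s)\|
  +\Bigl|\int_s^udt\,\|[\partial_UG(t),O(t)]\|\Bigr|.
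\end{equation}
Put $B_x(-1)=\emptyset$. Being traceless, $\partial_UG$ is the finite
telescopic sum over $r\ge0$ of
\[
  V_r=\bigl(\tr_{\Lambda\setminus B_x(r)}-\tr_{\Lambda\setminus B_x(r-1)}\bigr)
  \,\partial_UG\ \in\ \alg_{B_x(r)}.
\]
The first bound in~\eqref{eq:osc}, with $S$ the sphere of radius $r$ around $x$,
gives $\|V_r\|\le|B_x(r)|\,Je^{-2ar}$. Since $d(y,X)\ge d(x,X)-r$ for
$y\in B_x(r)$, the second bound and~\eqref{eq:sums} give
\begin{align*}
  \|[\partial_UG,O]\|
  &\le2J\sum_{r\ge0}|B_x(r)|^2\,e^{-2ar}\,e^{-a(d(x,X)-r)}\,N_{a,X}(O)\\
  &\le CJa^{-2D-1}\,e^{-a\,d(x,X)}\,N_{a,X}(O).
\end{align*}
Insert this in~\eqref{eq:duhamel}, multiply by $e^{a\,d(x,X)}$, maximize over
$x$ and $U$, and apply Gr\"onwall's inequality.
\end{proof}

Only the terms with $Z\ni x,y$ contribute to $\delta_y(\partial_UH)$, each at
most $4\|\Phi(Z)\|$. Therefore
\begin{equation}\label{eq:JH}
  J_a(H)\le4\Cint\qquad\text{for }a\le b/2.
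\end{equation}
Taking $a=b/2$ in the lemma, and recalling the trivial bound on $\delta_y$, we
find
\begin{equation}\label{eq:LRH}
  \delta_y(\tau_t(V))\le2\|V\|\min\bigl\{1,\,e^{C|t|-b\,d(y,Z)/2}\bigr\}
  \qquad\text{for }V\in\alg_Z.
\end{equation}

\section{The almost inverse Liouvillian}\label{sec:liouvillian}

Following~\cite{BDFW}, the almost inverse Liouvillian with parameter $\beta>0$
is
\[
  \calI_{H,\beta}(A)=\int_{-\infty}^\infty dt\,\varphi_\beta(t)
  \int_0^tdt'\,\tau_{t'}(A),
  \qquad
  \varphi_\beta(t)=\frac{\beta}{\sqrt\pi}\,e^{-\beta^2t^2}.
\]
We write $K(s)=\calI_{H(s),\beta}(\dot H(s))$. This operator is self-adjoint and
continuous in $s$. Our first task is to show that it is local on the length
scale $1/\beta$.

\begin{lemma}[Locality of the generator]\label{lem:K}
Let $0<\beta\le1$ and $a=\beta b/10$. Then $J_a(K)\le C\beta^{-D-2}$.
\end{lemma}

\begin{proof}
Use $\min\{1,z\}\le z^\beta$ in~\eqref{eq:LRH} and rescale $t$. For
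$V\in\alg_Z$ this yields
\[
  \delta_y(\calI_{H,\beta}(V))
  \le2\|V\|\,e^{-5a\,d(y,Z)}\int dt\,\varphi_\beta(t)\,|t|\,e^{C\beta|t|}
  \le C\beta^{-1}\|V\|\,e^{-5a\,d(y,Z)}.
\]
The number $m=\max\{d(x,Z),d(y,Z)\}$ satisfies $2m\ge d(x,y)-\diam Z$, so
$5m\ge d(x,Z)+2d(x,y)-2\diam Z$. We apply~\eqref{eq:second} to each term of
$K=\sum_Z\calI_{H,\beta}(\dot\Phi(Z))$ and obtain, for a unitary $U\in\alg_x$,
\begin{align*}
  e^{2a\,d(x,y)}\,\delta_y(\partial_UK)
  &\le C\beta^{-1}\sum_Z\|\dot\Phi(Z)\|\,e^{2a\diam Z}\,e^{-a\,d(x,Z)}\\
  &\le C\beta^{-1}\,\|\dot\Phi\|_b\sum_{z\in\Lambda}e^{-a\,d(x,z)}.
\end{align*}
By~\eqref{eq:sums}, the last sum is at most $C\beta^{-D-1}$.
\end{proof}

We turn to the spectral side, where the gap enters.

\begin{assumption}[Uniform gap]\label{ass:gap}
For each $s\in[0,1]$, the spectrum of $H(s)$ is the union of two sets
$\sigma_0(s)$ and $\sigma_1(s)$ at distance at least $\gamma>0$. The spectral
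projection $P(s)\ne0$ of $\sigma_0(s)$ is continuous in $s$.
\end{assumption}

In~\cite{BDFW,BMNS}, continuity of the patch is expressed through smoothly
moving intervals that isolate $\sigma_0(s)$; we have no further use for them. By
the Riesz formula, $P$ is $C^1$ and has constant rank. We set
$\omega_s(A)=\Tr(P(s)A)/\Tr P(s)$.

\begin{proposition}[The error is a small smearing]\label{prop:error}
Let Assumption~\ref{ass:gap} hold, and let $0<c<\gamma^2/4$ and $0<\beta\le1$.
There is a function $h$, depending only on $\beta$, $\gamma$ and $c$, such that
\begin{equation}\label{eq:identity}
  \dot P-i[K,P]=\int dt\,h(t)\,[P,\tau_t(\dot H)]
\end{equation}
and
\begin{equation}\label{eq:small}
  \int dt\,|h(t)|\,(1+|t|)^{D+1}\le C\,e^{-c/\beta^2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\gamma'$ with $2\sqrt c<\gamma'<\gamma$, and a smooth function $\chi$ with
$\chi(E)=0$ for $|E|\le\gamma'$ and $\chi(E)=1$ for $|E|\ge\gamma$. Define
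Schwartz functions $g$ and $h$ by
\[
  g(E)=\frac{\chi(E)}{E}\,e^{-E^2/4\beta^2}=\int dt\,h(t)\,e^{itE}.
\]
The function $\chi(E)/E$ and all its derivatives are bounded. Since
$\beta\le1$, it follows that
\[
  |t|^k\,|h(t)|\le\|g^{(k)}\|_{L^1}
  \le C_k\,\beta^{-2k}\int_{|E|\ge\gamma'}dE\,(1+|E|)^k\,e^{-E^2/4\beta^2}
  \le C_k\,\beta^{-2k}\,e^{-\gamma'^2/4\beta^2}.
\]
The cases $k=0$ and $k=D+3$ give~\eqref{eq:small}, because $c<\gamma'^2/4$.

We check~\eqref{eq:identity} on the matrix element between eigenvectors of $H$
with eigenvalues $\mu$ and $\nu$. If both lie in $\sigma_0$, or both in
$\sigma_1$, this element vanishes for every commutator with $P$, and also for
$\dot P$ since $\dot P=P\dot P+\dot PP$. Otherwise $E=\mu-\nu$ satisfies
$|E|\ge\gamma$. Let $p$ be the element of $[P,\dot H]$. Differentiating
$[H,P]=0$ gives $[H,\dot P]=[P,\dot H]$, so the element of $\dot P$ is $p/E$.
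That of $i[K,P]=-i\,\calI_{H,\beta}([P,\dot H])$ is
\[
  -ip\int dt\,\varphi_\beta(t)\,\frac{e^{itE}-1}{iE}
  =\bigl(1-e^{-E^2/4\beta^2}\bigr)\,\frac pE.
\]
The difference is $g(E)\,p$, which is the element of the right side
of~\eqref{eq:identity}.
\end{proof}

\section{The almost spectral flow and LPPL}\label{sec:flow}

The almost spectral flow is the flow generated by $K$, namely
\[
  \alpha^\beta_s(A)=W(s)^*A\,W(s),\qquad \dot W(s)=iK(s)W(s),\quad W(0)=\mathbf 1.
\]
The sign is that of~\cite{BMNS}, for which the exact filter gives
$\omega_s=\omega_0\circ\alpha_s$.

\begin{theorem}\label{thm:main}
Let $D\in\mathbb N$, let $\Cvol,b,\Cint,\gamma>0$, and let $0<c<\gamma^2/4$.
There is a constant $C$, depending only on these numbers, with the following
property. If $\Lambda\in\mathcal G(D,\Cvol)$ and $H$
satisfies~\eqref{eq:interaction} and Assumption~\ref{ass:gap}, then
\[
  \bigl|\omega_s(A)-\omega_0\circ\alpha^\beta_s(A)\bigr|
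  \le C\,|X|\,\|A\|\,e^{-c/\beta^2}
\]
for all $\beta>0$, $s\in[0,1]$, $X\subset\Lambda$ and $A\in\alg_X$.
\end{theorem}

When the Hamiltonian changes only in a region $\Lpert$, a choice of $\beta$
turns the same estimate into decay in the distance from that region.

\begin{theorem}\label{thm:LPPL}
In the setting of Theorem~\ref{thm:main}, suppose that $\dot\Phi(s,Z)=0$
whenever $Z\not\subset\Lpert$. Then
\[
  |\omega_s(A)-\omega_0(A)|\le C\,|X|\,\|A\|\,e^{-\kappa\,d(X,\Lpert)},
\]
where $C$ and $\kappa>0$ depend only on $D$, $\Cvol$, $b$, $\Cint$ and $\gamma$.
\end{theorem}

\begin{remark}
(i) These statements contain Theorems~12 and~13 of~\cite{BDFW}, where our $b$ is
called $b'$. There the prefactor is $|X|^2$, the rate $c$ is unspecified, and
$\beta$ is restricted to a subinterval of $(0,1)$. Our constants do not depend
on $q$, on the rank of $P$, or on the width or position of $\sigma_0$. For
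earlier versions of LPPL, see~\cite{BMNS,DS}.

(ii) No rate $c>\gamma^2/4$ is possible in general. For a single spin with
$H(s)=\frac\gamma2(\sigma^z\cos s+\sigma^x\sin s)$, one finds
$K=-\frac12(1-\eta)\,\sigma^y$ with $\eta=e^{-\gamma^2/4\beta^2}$. For the
ground state, $A=\sigma^x$ and $s=1$, the error is
$\sin1-\sin(1-\eta)\ge\eta\cos1$.

(iii) As in~\cite{BDFW}, lattice fermions with even interactions and even
observables are covered. One lets $U$ range over the finite group generated by
the Majorana operators at $x$, and defines $\tr_x$ by averaging over this group.
On even operators, $\tr_x$ deletes the Majorana monomials that involve $x$.
Hence~\eqref{eq:osc} and~\eqref{eq:second} remain true, and the proofs are
unchanged.
\end{remark}

\subsection*{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The left side is at most $2\|A\|$, so we may assume $\beta\le1$. Fix $s$ and let
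$O(u)=W(u)\,\alpha^\beta_s(A)\,W(u)^*$ for $0\le u\le s$. Then
$\dot O=i[K,O]$, with $O(0)=\alpha^\beta_s(A)$ and $O(s)=A$. Differentiating
$\omega_u(O(u))$ gives
\begin{equation}\label{eq:ftc}
  \omega_s(A)-\omega_0\circ\alpha^\beta_s(A)=\int_0^sdu\,R(u),
  \qquad
  R(u)=\frac{\Tr\bigl((\dot P-i[K,P])\,O\bigr)}{\Tr P}.
\end{equation}
Here and below, $H$, $P$, $K$ and $O$ are evaluated at $u$, and $\tau$ is the
dynamics of $H(u)$. By~\eqref{eq:identity}, the cyclicity of the trace, and the
second bound in~\eqref{eq:osc} applied to each $\dot\Phi(Z)$,
\begin{equation}\label{eq:R}
  |R(u)|\le\int dt\,|h(t)|\,\bigl\|[\dot H,\tau_{-t}(O)]\bigr\|
  \le2\Cint\int dt\,|h(t)|\sum_{y\in\Lambda}\delta_y(\tau_{-t}(O)).
\end{equation}

The operator $\tau_{-t}(O)$ arises from $A$ by evolving with $K$ for a time at
most $1$, and then with $H(u)$ for a time $|t|$. We apply Lemma~\ref{lem:LR} to
both evolutions with $a=\beta b/10$, using Lemma~\ref{lem:K}
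and~\eqref{eq:JH}. The result is
\[
  N_{a,X}(\tau_{-t}(O))\le2\|A\|\,e^{M},
  \qquad M=C\beta^{-3D-3}\,(1+|t|)\ge1.
\]
Together with the trivial bound and $\min\{1,z\}\le z^{1/M}$, this gives
\[
  \delta_y(\tau_{-t}(O))\le2\|A\|\min\bigl\{1,e^{M-a\,d(y,X)}\bigr\}
  \le2e\,\|A\|\,e^{-(a/M)\,d(y,X)}.
\]
By~\eqref{eq:sums}, the sum over $y$ is at most $C|X|\,\|A\|\,(M/a)^{D+1}$. Now
take $h$ from Proposition~\ref{prop:error} with a rate $c'\in(c,\gamma^2/4)$.
Then~\eqref{eq:R} and~\eqref{eq:small} yield
\begin{equation}\label{eq:Rbound}
  |R(u)|\le C\,|X|\,\|A\|\,\beta^{-(3D+4)(D+1)}\,e^{-c'/\beta^2}
  \le C\,|X|\,\|A\|\,e^{-c/\beta^2},
\end{equation}
and the theorem follows from~\eqref{eq:ftc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LPPL}]
Let $\rho=d(X,\Lpert)$, $c=\gamma^2/8$ and $\beta\le1$. At $u=s$ we have $O=A$,
so~\eqref{eq:Rbound} implies, for every $s\in[0,1]$,
\[
  |\dot\omega_s(A)|\le\|[K(s),A]\|+C\,|X|\,\|A\|\,e^{-c/\beta^2}.
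\]
By~\eqref{eq:osc}, \eqref{eq:LRH} and~\eqref{eq:sums},
\[
  \|[\tau_t(\dot H),A]\|\le2\Cint\sum_{y\in\Lpert}\delta_y(\tau_{-t}(A))
  \le C\,|X|\,\|A\|\,e^{C|t|-b\rho/4}.
\]
Since $|t|\le e^{|t|}$ and
$\int dt\,\varphi_\beta(t)\,e^{\lambda|t|}\le2e^{\lambda^2/4\beta^2}$, there is
a constant $C_1>0$ such that
\[
  \|[K(s),A]\|\le C\,|X|\,\|A\|\,e^{C_1/\beta^2-b\rho/4}.
\]
The choice $\beta^{-2}=1+b\rho/(8C_1)$ gives
$|\dot\omega_s(A)|\le C\,|X|\,\|A\|\,e^{-\kappa\rho}$ with
$\kappa=\frac b8\min\{1,c/C_1\}$. It remains to integrate over $s$.
\end{proof}

\end{document}
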